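# Hurwitz stability of all Hankel minors of the Boros–Moll polynomials, and Chen's conjecture up to finitely many cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every minor of the Hankel matrix of the Boros–Moll polynomials is Hurwitz stable and has positive coefficients. This settles Sokal's conjecture that these polynomials are coefficientwise Hankel-totally positive. We also prove that all but finitely many of their iterated Turán expressions, counted over all orders and all indices, have nonnegative coefficients. Thus Chen's conjecture on infinite $q$-log-convexity holds up to finitely many possible exceptions.

## 1. Introduction

The Boros–Moll polynomials are
$$P_n(x)=4^{-n}\sum_{k=0}^n2^k\binom{2n-2k}{n-k}\binom{n+k}{k}(1+x)^k. \tag{1}$$
Boros and Moll [2] showed that, for $x>-1$,
$$\int_0^\infty\frac{dt}{(t^4+2xt^2+1)^{n+1}}=\frac{\pi P_n(x)}{2^{n+3/2}(1+x)^{n+1/2}}. \tag{2}$$
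Write $F\succeq G$ if $F-G$ has nonnegative coefficients. Define the iterated Turán expressions by
$$F_{0,n}=P_n,\qquad F_{k+1,n}=F_{k,n}F_{k,n+2}-F_{k,n+1}^2\qquad(k,n\ge0).$$
We consider two conjectures.

* **Sokal [8].** Every minor of $(P_{i+j}(x))_{i,j\ge0}$ has nonnegative coefficients.
* **Chen [4, first part of Conjecture 1.9].** The sequence $(P_n)$ is infinitely $q$-log-convex, that is, $F_{k,n}\succeq0$ for all $k,n$.

**Previous results.** By (2), $(P_n(x))$ is a Stieltjes moment sequence for each fixed $x\ge0$. This gives the pointwise versions of both conjectures, the second by Wang and Zhu [9]. It does not give the signs of coefficients.

Zhu [12] recorded Chen's conjecture as open. He proved the analogous statement for $k\le3$ for the Bell, Eulerian and Narayana polynomials, among others. Coefficientwise Hankel-total positivity has been proved for many sequences by continued fractions and production matrices [7] and by cumulant lifting [13]. To our knowledge these results do not cover $(P_n)$, and Chen's conjecture was not known for any $k\ge2$. The stability theorems in [3, 5, 11] concern quadratic expressions in other sequences. The infinite log-concavity proved in [10] is a different property, concerning the coefficients of a single $P_n$.

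**New results.**

**Theorem 1.** Let $0\le i_1<\dots<i_r$ and $0\le j_1<\dots<j_r$. The polynomial $\det(P_{i_a+j_b}(x))_{a,b=1}^r$ has no zero with $\operatorname{Re}x\ge0$. Its degree is $\sum_a(i_a+j_a)$, and all its coefficients are positive. In particular, Sokal's conjecture is true.

**Theorem 2.** There are at most finitely many pairs $(k,n)$ for which $F_{k,n}$ has a negative coefficient, and there are none with $k\le3$. In particular, $(P_n)_{n\ge M}$ is infinitely $q$-log-convex for some $M$.

We do not prove that the finite set in Theorem 2 is empty, so Chen's conjecture is not completely settled.

**Method.** We build on two ideas in Zhu's paper [11]. The first is to obtain positive coefficients from Hurwitz stability, and to prove stability by writing a Turán expression as a positive superposition of terms whose arguments are controlled. Lemma 3 extends this to minors of every order by controlling the total variation of the argument. Hypotheses of this type also occur in the theory of non-Hermitian orthogonal polynomials [1].

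The second idea is to symmetrize a Turán expression by the $2\times2$ Cauchy–Binet identity. For Theorem 2 we iterate this. We combine it with an analogue of Pólya's multiplier theorem and with the $r$-factor idea of McNamara and Sagan [6].

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line.

## 2. A moment representation

Define a linear functional on polynomials in $\lambda$ by $L_x(\lambda^n)=P_n(x)/(2+2x)^n$. With $Q=t^4+2xt^2+1$, formula (2) reads
$$L_x(p)=\frac{2\sqrt2\sqrt{1+x}}{\pi}\int_0^\infty p(1/Q)\,\frac{dt}{Q}. \tag{3}$$
By analytic continuation, (3) also holds for complex $|x|<1$.

For $x\ge0$, substitute $v=Q-1$, and put $\lambda=1/(1+v)$ and $s=\sqrt{x^2+v}$. Then $t^2=s-x=v/(s+x)$, and we obtain
$$L_x(p)=\int_0^1p\,d\mu_x,\qquad d\mu_x=\frac{\sqrt{1+x}}{\pi\sqrt2}\,\frac{\sqrt{x+s}}{s}\,\frac{dv}{\sqrt v\,(1+v)}. \tag{4}$$
With principal square roots, (4) extends analytically to $\operatorname{Re}x>0$. It extends to the imaginary axis by dominated convergence along circles about $0$, because $|x^2+v|\ge\bigl|v-|x|^2\bigr|$. Letting $x\to+\infty$ gives the measure $d\mu_\infty=dv/(\pi\sqrt v(1+v))$.

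For $x\ge0$ we have $s\le x+s\le2s$ and $\min(1,\sqrt v)/\sqrt2\le s/(1+x)\le\max(1,\sqrt v)$. Hence, uniformly for $x\in[0,\infty]$,
$$d\mu_x\ge c\,d\lambda,\qquad \int(\log\lambda)^2\,d\mu_x\le C. \tag{5}$$

## 3. Proof of Theorem 1

Write $\operatorname{TV}$ for total variation, including jumps.

**Lemma 3.** Let $w=|w|e^{\mathrm i\psi}$ be integrable on $(0,1)$. Suppose that, outside a finite set, $|w|$ is positive and $|w|$ and $\psi$ are continuous. If $\operatorname{TV}(\psi)<\pi$, then every minor of $\bigl(\int_0^1\lambda^{i+j}w\,d\lambda\bigr)_{i,j\ge0}$ is nonzero.

*Proof.* Suppose that the minor with row set $I$ and column set $J$, both of size $r$, vanishes. Then there is a complex polynomial $p\ne0$, with exponents in $I$, such that $\int pqw=0$ for every polynomial $q$ with exponents in $J$.

Let $p$ have $z$ zeros in $(0,1)$, counted with multiplicity, and let $g$ be the real monic polynomial with these zeros. Write $p=g\tilde p$ and $\tilde p=|\tilde p|e^{\mathrm i\alpha}$, with $\alpha$ smooth on $(0,1)$.

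For all but at most one $\theta\in[0,\pi)$, the polynomial $\operatorname{Re}(e^{-\mathrm i\theta}p)$ is nonzero. It has at most $r$ terms, so by Descartes' rule it has at most $r-1$ positive zeros with multiplicity. Thus $\cos(\alpha-\theta)$ has at most $r-1-z$ zeros in $(0,1)$. The integral of this number of zeros over $\theta$ equals $\int|\alpha'|$. Therefore $\operatorname{TV}(\alpha)\le(r-1-z)\pi$, and $\varphi=\alpha+\psi$ satisfies
$$\operatorname{TV}(\varphi)<(r-z)\pi .$$

For two points $a,b$, the set of $\theta\in[0,\pi)$ with $\cos(\varphi(a)-\theta)\cos(\varphi(b)-\theta)<0$ has measure at most $|\varphi(a)-\varphi(b)|$. Sum this over consecutive points of a finite set, and let the set increase to a countable dense set of continuity points. We find that the number of sign changes of $\cos(\varphi-\theta)$ has integral at most $\operatorname{TV}(\varphi)$.

So, for a set of $\theta$ of positive measure, $\cos(\varphi-\theta)$ has at most $r-z-1$ sign changes. Choose such a $\theta$ for which it is not zero almost everywhere; this excludes at most one value. Then
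$$f=\operatorname{Re}(e^{-\mathrm i\theta}pw)=g\,|\tilde pw|\cos(\varphi-\theta)$$
has $l\le r-1$ sign changes.

Choose a real polynomial $q\neq0$, supported on $l+1$ exponents from $J$, that vanishes at $l$ points where these changes occur. By Descartes' rule these zeros are simple and $q$ has no other positive zeros. Hence $qf$ has constant sign and $\int qf\ne0$. This contradicts $\int pqw=0$. ∎

*Proof of Theorem 1.* The minor equals $(2+2x)^N\det\bigl(L_x(\lambda^{i_a+j_b})\bigr)$, where $N=\sum(i_a+j_a)$. For $x\in[0,\infty]$ the last determinant is positive. This follows from the integral Cauchy–Binet formula and the positivity of generalized Vandermonde determinants. So the minor has degree $N$ and a positive constant term.

Now let $x\ne0$ and $\vartheta=\arg x\in[0,\pi/2]$. Both $s$ and $x+s$ lie in the closed first quadrant. Hence
$$\partial_v\log s=\frac1{2s^2},\qquad \partial_v\log(x+s)=\frac1{2s(x+s)}$$
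have nonpositive imaginary parts. Thus $\arg s$ and $\arg(x+s)$ both decrease from $\vartheta$ to $0$ as $v$ runs from $0$ to $\infty$. When $\vartheta=\pi/2$, the first does so by one jump at $v=|x|^2$.

Up to a constant, the argument of the density in (4) is $\frac12\arg(x+s)-\arg s$. Its total variation is at most $3\vartheta/2\le3\pi/4$. By Lemma 3 the minor does not vanish at $x$. Conjugation covers $\operatorname{Im}x<0$.

A real polynomial with positive constant term and all zeros in $\operatorname{Re}x<0$ is a product of linear and quadratic factors with positive coefficients. ∎

Zhu [12, §2.1] proved that if all Hankel minors of order at most $4$ of a polynomial sequence have nonnegative coefficients, then so do its first three iterated Turán expressions. This gives the case $k\le3$ of Theorem 2.

## 4. A pointwise estimate

Define polynomials $W_k$ in $2^k$ variables by $W_0=1$ and
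$$W_{k+1}(\boldsymbol\lambda,\boldsymbol\lambda')=\tfrac12W_k(\boldsymbol\lambda)W_k(\boldsymbol\lambda')\Bigl(\prod\lambda_i-\prod\lambda_i'\Bigr)^2 .$$
Then $W_k$ is nonnegative and homogeneous of degree $k2^k$, with all exponents in $[0,2k]$. Symmetrization and induction give, with $K=2^k$,
$$F_{k,n}(x)=(2+2x)^{K(n+k)}\,L_x^{\otimes K}\Bigl(W_k\prod\lambda_i^n\Bigr). \tag{6}$$
In particular $F_{k,n}(x)>0$ for $x\ge0$.

We use the classical inequalities of Markov and Nikolskii. For a polynomial $q$ of degree at most $d$, where $d\ge1$, and an interval $I$, they state
$$\sup_I|q'|\le \frac{Cd^2}{|I|}\sup_I|q|,\qquad \sup_I|q|\le\frac{Cd^2}{|I|}\int_I|q| .$$

**Lemma 4.** For $k\ge1$, $n\ge0$ and $x\ge0$,
$$\frac{F_{k,n}(x)F_{k,n+2}(x)}{F_{k,n+1}(x)^2}\ge1+\frac{c\,2^k}{(n+k+1)^4}.$$

*Proof.* Put $m=n+k+1$, $\lambda_i=e^{-y_i}$ and $S=\sum y_i$. Normalize the integrand of $F_{k,n+1}$ in (6) to a probability density on $(0,\infty)^K$. It has the form
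$$\varrho(\mathbf y)\propto e^{-mS}\prod_{j=1}^{K-1}\sinh^2\ell_j(\mathbf y)\prod_{i=1}^K\omega(y_i),$$
where the $\ell_j$ are linear forms and $\omega(y)=\sqrt{x+s}/(s\sqrt v)$ with $v=e^y-1$. If $S'$ is an independent copy of $S$, the ratio in the lemma is
$$\mathbb Ee^S\,\mathbb Ee^{-S}=\mathbb E\cosh(S-S')\ge1+\operatorname{Var}S.$$

With $\kappa=x/s\in[0,1]$, we have
$$v\partial_v\log\omega=-\tfrac34-\tfrac\kappa4+\tfrac{\kappa^2}2\in[-1,0],\qquad v\partial_v\kappa=-\tfrac12\kappa(1-\kappa^2).$$
Taking derivatives in $y$, we also have $0<y(\log v)'\le1+y$ and $y^2|(\log v)''|\le1$. Therefore
$$-(1+y)\le y(\log\omega)'\le0,\qquad y^2|(\log\omega)''|\le C(1+y^2). \tag{7}$$

Given the other variables, $\lambda_i$ has law $q\,d\mu_x$, where $q\ge0$ is a polynomial of degree at most $2m$. By (5) and Nikolskii's inequality, $\sup q\le Cm^2$. Using (5) again, $\mathbb Ey_i^2\le Cm^2$.

Let $\mathcal E=\sum y_i\partial_{y_i}$ and $\chi=K+\mathcal E\log\varrho$. Integration by parts along rays gives
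$$\mathbb E[g\chi]=-\mathbb E[\mathcal Eg]\qquad\text{for }g=1,\ S,\ \chi.$$
There are no boundary terms: $\chi$ grows at most linearly, and on almost every ray $S^K\varrho$ tends to $0$ at the origin and decays exponentially at infinity.

By (7) and $\ell\coth\ell\ge1$, we have $\chi\ge2(K-1)-(m+1)S$. Since $\mathbb E\chi=0$, this gives $\mathbb ES\ge K/(m+1)$. Next,
$$\mathcal E\chi=\chi-K-2\sum_j\frac{\ell_j^2}{\sinh^2\ell_j}+\sum_iy_i^2(\log\omega)''(y_i),$$
so $\mathbb E\chi^2\le CKm^2$. Finally $\operatorname{Cov}(S,\chi)=-\mathbb ES$. As in the Cramér–Rao inequality, Cauchy–Schwarz gives
$$\operatorname{Var}S\ge(\mathbb ES)^2/\mathbb E\chi^2\ge cK/m^4 .\qquad∎$$

## 5. Coefficient positivity in a window of indices

In this section $m$ is large, and every $o(\cdot)$ is uniform as $m\to\infty$. Put
$$d=d(m)=\lfloor\log^2m\rfloor,\qquad \beta=m^{7/10},\qquad \mathcal V=\operatorname{span}_{\mathbb R}\{\lambda^m,\dots,\lambda^{m+d}\}.$$
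Let $\|p\|$ be the sum of the absolute values of the coefficients of $p$. On $[1-1/m,1]$ we have $\lambda^m\ge1/4$. Expanding $p/\lambda^m$ in Legendre polynomials on this interval and using (5), we get
$$\|p\|\le m^{Cd}\int|p|\,d\mu_x\qquad(p\in\mathcal V,\ 0\le x\le\infty). \tag{8}$$

**Lemma 5.** Let $(\xi,\mu)$ be either $(x,\mu_0)$ or $(1/x,\mu_\infty)$. There are real measurable functions $e_l$ with $|e_l|\le\beta^l$ such that, for $p\in\mathcal V$ and $|\xi|<1/\beta$,
$$L_x(p)=\int p(\lambda)\,\phi_\lambda(\xi)\,d\mu(\lambda),\qquad \phi_\lambda(\xi)=1+\sum_{l\ge1}e_l(\lambda)\xi^l .$$

*Proof.* It suffices to show that
$$|L_x(p)|\le Cd^2\int|p|\,d\mu\qquad(|\xi|\le m^{-2/3}). \tag{9}$$
Indeed, by Cauchy's estimate, the coefficient of $\xi^l$ in $L_x$ is then a real functional on $\mathcal V\subset L^1(\mu)$ of norm at most $Cd^2m^{2l/3}\le\beta^l$. The Hahn–Banach theorem supplies $e_l$.

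*The case $\xi=x$.* We use (3). For $t\ge m^{-1/5}$ we have $|Q|\ge1+t^4/2$. This range contributes at most $C\|p\|e^{-m^{1/5}/3}$, which is acceptable by (8).

For the remaining range put $\hat p(y)=p(e^{-y})$, and divide $[0,\infty)$ into consecutive intervals $I$ of length $1/m$. On each of them $e^{-my}$ varies by a bounded factor. The Markov and Nikolskii inequalities therefore give
$$\sup_I|\hat p'|\le Cmd^2\sup_I|\hat p|,\qquad \sup_I|\hat p|\le Cmd^2\int_I|\hat p|\,dy .$$
The first inequality can be iterated, because $\lambda\partial_\lambda$ preserves $\mathcal V$. By Taylor's formula, $|\hat p(y+z)|\le e^{Cmd^2|z|}\sup_I|\hat p|$ for $y\in I$.

For $t\le m^{-1/5}$, write $1+t^4=e^y$ and $Q=e^{y+z}$. Then $|z|\le4m^{-16/15}$, so $|p(1/Q)|\le2\sup_I|\hat p|$. For $y\le1$, the measure $\mu_0$ is comparable to $y^{-3/4}dy$. Hence $\mu_0(I)\sup_I|\hat p|\le Cd^2\int_I|\hat p|\,d\mu_0$ on the relevant intervals. Summing over $I$ proves (9).

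*The case $\xi=1/x$.* For $x>0$ and $v=u^2$, we have $\operatorname{Re}(x+\mathrm iu)^{-1/2}=\sqrt{x+s}/(s\sqrt2)$. So (4) becomes
$$L_x(p)=\frac1\pi\int_{\mathbb R}p\Bigl(\frac1{1+u^2}\Bigr)\sqrt{\frac{1+\xi}{1+\mathrm i\xi u}}\;\frac{du}{1+u^2}.$$
The only singularity in the lower half-plane is $u=-\mathrm i$. We may therefore replace $\mathbb R$ by the clockwise boundary of the lower half-disc of radius $2$. The resulting formula continues analytically to $|\xi|<1/2$. For $|\xi|\le1/4$, the diameter contributes at most $C\int|p|\,d\mu_\infty$, and the arc at most $C3^{-m}\|p\|$. Now (8) gives (9). ∎

Call $F$ **$m$-admissible of weight $K$** if
$$F(x)=(2+2x)^NL_x^{\otimes K}(R)=\sum_{\mathbf n}R_{\mathbf n}P_{n_1}(x)\cdots P_{n_K}(x),$$
where $R=\sum R_{\mathbf n}\boldsymbol\lambda^{\mathbf n}\in\mathcal V^{\otimes K}$ is nonzero, homogeneous of degree $N$, and nonnegative on $[0,1]^K$. Then $\deg F=N\ge Km$.

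Products of admissible polynomials are admissible, and their weights add. By (6), $F_{k,n}$ is $m$-admissible of weight $2^k$ whenever $m\le n$ and $n+2k\le m+d$.

**Proposition 6.** Fix $\gamma>0$. For all sufficiently large $m$, every $m$-admissible $F=\sum_{j=0}^Na_jx^j$, of any weight $K\ge1$, has the following properties.

(a) All $a_j$ are positive. Moreover $a_j\le(2N)^ja_0$ and $a_{N-j}\le(2N)^ja_N$.

(b) Let $U,V\succeq0$ have degree at most $D\le N^{1/10}$, and suppose $U\ge(1+\gamma)V$ on $(0,\infty)$. Suppose also that the coefficients of $V$ satisfy $V_h\le N^{h/2}V_0$ and $V_{D-h}\le N^{h/2}V_D$ for $0\le h\le D$. Then $(U-V)F\succeq0$.

*Proof.* **Step 1: the extreme coefficients.** By Lemma 5, near $x=0$ the polynomial $F$ is the integral, against the positive measure $2^NR\,d\mu_0^{\otimes K}$, of the series
$$\Phi(x)=(1+x)^N\prod_i\phi_{\lambda_i}(x)=\sum_j\alpha_jx^j .$$
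This series is majorized by $(1+x)^N(1-\beta x)^{-K}$. Hence $|\alpha_j|\le(N+K\beta)^j\le(2N)^j$, which gives the first upper bound in (a).

For $|x|\le1/(4\beta)$ we have $|\phi_\lambda'/\phi_\lambda|\le3\beta$, so $\Phi'/\Phi=N(1+o(1))$. Writing $\Phi'/\Phi=\sum b_lx^l$, we obtain $b_0\ge0.9N$ and $|b_l|\le0.1N(4\beta)^l$ for $l\ge1$.

Put $\tau=4N^{-3/4}$, so that $\beta\tau=o(1)$. We claim that $0<\alpha_{j-1}\le\tau\alpha_j$ for $1\le j\le2N^{1/4}$. This follows by induction from $\alpha_0=1$ and
$$j\alpha_j=\sum_lb_l\alpha_{j-1-l}\ge N\alpha_{j-1}\Bigl(0.9-0.1\sum_{l\ge1}(4\beta\tau)^l\Bigr)\ge\tfrac12N\alpha_{j-1}.$$
Integrating gives
$$0<a_{j-1}\le\tau a_j\qquad(1\le j\le2N^{1/4}). \tag{10}$$
The same argument with $\mu_\infty$ applies to the reversed polynomial $x^NF(1/x)$.

**Step 2: the other coefficients.** Let $N^{1/4}\le j\le N-N^{1/4}$. We show that there is a nonzero positive measure $\sigma$ on $(0,\infty)$ such that
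$$a_{j-h}=(1+o(1))\int\rho^h\,d\sigma(\rho)\qquad(0\le h\le N^{1/10}). \tag{11}$$
Put $\rho_0=j/(N-j)$ and $T=N\rho_0/(1+\rho_0)^2$. Then $T\ge N^{1/4}/2$, so $h=o(\sqrt T)$.

We first find a positive measure $\nu$ on $[0,1]^K$ with two properties.

(i) For $|u|\le1$,
$$F(\rho_0e^u)=(1+\rho_0e^u)^N\int e^{\psi_{\boldsymbol\lambda}(u)}\,d\nu,$$
where each $\psi_{\boldsymbol\lambda}$ is holomorphic, real for real $u$, and uniformly $o(T)$.

(ii) For $1/2\le|\theta|\le\pi$,
$$|F(\rho_0e^{\mathrm i\theta})|\le(1+\rho_0)^Ne^{-cT}\int d\nu .$$

We use the identity
$$|1+\rho e^{\mathrm i\theta}|^2=(1+\rho)^2-2\rho(1-\cos\theta). \tag{12}$$

If $\rho_0\le m^{-3/4}$, take $d\nu=2^NR\,d\mu_0^{\otimes K}$. For $|x|\le e\rho_0$ we have $\sum_i\log\phi_{\lambda_i}(x)=O(K\beta\rho_0)=o(T)$. Lemma 5 and (12) then give (i) and (ii). The case $\rho_0\ge m^{3/4}$ is symmetric.

Otherwise $T\ge Km^{1/4}/4$, and we take $d\nu=2^NR\,d\mu_{\rho_0}^{\otimes K}$. Applying $x\partial_x$ to the logarithm of the density in (4) gives
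$$\frac{x}{2(1+x)}+\frac{x}{2s}-\frac{x^2}{s^2},$$
which is uniformly bounded for $|\arg x|\le1$. So (i) holds with $\psi_{\boldsymbol\lambda}=O(K)$.

For (ii), formula (1) and $P_n(0)\le2^n$ give $|P_n(x)|\le2^n\max(1,|1+x|)^n$. Applying (8) in each variable, we get
$$|F(x)|\le m^{CdK}\max(1,|1+x|)^N\int d\nu .$$
Since $Kd\log m=o(T)$, (ii) follows from (12).

Now apply Cauchy's formula for $a_{j-h}$ on the circle $|x|=\rho_0$. For fixed $\boldsymbol\lambda$, the arc $|\theta|\le1/2$ contributes
$$\frac{\rho_0^h}{2\pi\mathrm i}\int_{-\mathrm i/2}^{\mathrm i/2}e^{\Psi(u)+hu}\,du,\qquad \Psi(u)=N\log(1+\rho_0e^u)-ju+\psi_{\boldsymbol\lambda}(u).$$
By Cauchy's estimates, $\Psi'(0)=o(T)$, $\Psi''(0)=T(1+o(1))$, and $\Psi'''=O(T)$ on $|u|\le3/4$. So $\Psi$ has a real critical point $u_*=o(1)$.

Move the segment to the line $\operatorname{Re}u=u_*$. There $\operatorname{Re}\psi_{\boldsymbol\lambda}(u_*+\mathrm i\theta)-\psi_{\boldsymbol\lambda}(u_*)=o(T)\theta^2$, so (12) gives
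$$\operatorname{Re}\Psi(u_*+\mathrm i\theta)\le\Psi(u_*)-cT\theta^2 .$$
The two horizontal pieces are smaller by a factor $e^{-cT}$. Since $h=o(\sqrt T)$, Laplace's method evaluates the contribution as $(1+o(1))A\rho^h$, where
$$\rho=\rho_0e^{u_*},\qquad A=\frac{e^{\Psi(u_*)}}{\sqrt{2\pi T}}=(1+\rho_0)^N\rho_0^{-j}e^{o(T)} .$$
Neither $A$ nor $\rho$ depends on $h$. After integration against $\nu$, the rest of the circle is negligible by (ii). This proves (11), with $\sigma$ the image of $A\,d\nu$ under $\rho$. Taking $h=0$ completes the proof of (a).

**Step 3: proof of (b).** The coefficient of $x^j$ in $(U-V)F$ is $\sum_h(U_h-V_h)a_{j-h}$. In the range of Step 2, it is at least
$$(1-o(1))\int U\,d\sigma-(1+o(1))\int V\,d\sigma\ge0 .$$
For $j\le2N^{1/4}$, (10) shows that it is at least
$$V_0a_j\Bigl(\gamma-\sum_{h\ge1}(\tau\sqrt N)^h\Bigr)\ge0 .$$
For $j>N-N^{1/4}$ we have $N+D-j\le2N^{1/4}$, and the last argument applies to the reversed polynomials. ∎

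## 6. Proof of Theorem 2

Call $(k,n)$ **$t$-good** if $F_{k+1,n}\succeq tF_{k,n+1}^2$. We use the identity
$$F_{k,n+1}F_{k,n+3}=F_{k+1,n+1}+F_{k,n+2}^2. \tag{13}$$

Suppose that $F_{k,n'},F_{k+1,n'}\succeq0$ for all $n'>n$, and that $(k,n+2)$ is $2$-good. Then (13) gives $F_{k,n+1}^2F_{k+1,n+2}\succeq2F_{k+1,n+1}^2$. Hence, for $t\ge0$,
$$F_{k+2,n}-(2t-1)F_{k+1,n+1}^2\succeq\bigl(F_{k+1,n}-tF_{k,n+1}^2\bigr)F_{k+1,n+2}. \tag{14}$$
Under these hypotheses, if $(k,n)$ is $t$-good, then $(k+1,n)$ is $(2t-1)$-good.

Put $b(m)=\lceil70\log_2m\rceil$.

**Step 1. For large $m$, the pair $(k_2,m)$ is $2$-good whenever $b(m)\le k_2\le d(m)/3$.**

Let $k_1=\lceil5\log_2m\rceil$, and count the constant $1$ as admissible of weight $0$. We prove the following by induction on $k\in[k_1,k_2]$. If $m\le n\le m+2(k_2-k)$, and $G$ is $m$-admissible of weight at least $2^{k_2+1}-2^{k+1}$, then
$$\bigl(F_{k+1,n}-2F_{k,n+1}^2\bigr)G\succeq0. \tag{15}$$
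Every $F_{k',n'}$ occurring in this step is $m$-admissible, so it has positive coefficients by Proposition 6(a).

For $k=k_1$, take $U=F_{k,n}F_{k,n+2}$ and $V=3F_{k,n+1}^2$. By Lemma 4, $U\ge2V$ on $(0,\infty)$ for large $m$. Their degree $D$ is at most $m^7$, while $\deg G\ge m^{70}$. Proposition 6(a), applied to $V$, gives $V_h\le(2D)^hV_0$ and $V_{D-h}\le(2D)^hV_D$. So Proposition 6(b), with $\gamma=1$ and $F=G$, gives (15).

Now let $n$ and $G$ satisfy the hypotheses at level $k+1$. Apply (15) at level $k$ twice, first with the multiplier $F_{k+1,n+2}G$ and then with $F_{k,n+1}^2G$. Together with (13), this gives
$$F_{k+1,n}F_{k+1,n+2}G\succeq2F_{k,n+1}^2F_{k+1,n+2}G\succeq4F_{k,n+1}^2F_{k,n+3}^2G\succeq4F_{k+1,n+1}^2G .$$
This implies (15) at level $k+1$. Finally take $k=k_2$ and $G=1$.

**Step 2. There is $M$ such that $F_{k,n}\succeq0$ for all $n\ge M$ and all $k$.**

Choose $M$ so that, for $n\ge M$, Step 1 and Proposition 6(a) apply with $m=n$, and $d(n)/3\ge b(n+2)+1$. We prove by induction on $k$, for all $n\ge M$ simultaneously, that $F_{k,n},F_{k+1,n}\succeq0$ and that $(k,n)$ is $2$-good if $k\ge b(n)$.

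If $k\le d(n)/3$, this follows from Proposition 6(a) and Step 1. Otherwise $k-1\ge b(n+2)$, so $(k-1,n)$ and $(k-1,n+2)$ are $2$-good by induction. By (14), $(k,n)$ is $3$-good, and hence $F_{k+1,n}\succeq0$. This completes the induction.

Iterating the map $t\mapsto2t-1$ now shows that
$$(k,n)\text{ is }2^{k-b(n+2)}\text{-good}\qquad(n\ge M,\ k\ge b(n+2)). \tag{16}$$

**Step 3. The indices $n<M$.**

Call $n$ *tame* if, for every $t>0$, all sufficiently large $k$ satisfy $F_{k,n}\succeq0$ and $(k,n)$ is $t$-good. Every $n\ge M$ is tame. We show that $n$ is tame if every $n'>n$ is tame.

Put $Z_k=F_{k+1,n}-2F_{k,n+1}^2$. Choose $k_0$ so large that the hypotheses of (14) hold for all $k\ge k_0$ and, by Lemma 4, $Z_{k_0}>0$ on $[0,\infty)$. By (14) with $t=2$,
$$Z_l\succeq Z_{k_0}\prod_{k_0<k\le l}F_{k,n+2}\qquad(l>k_0).$$
It is enough to find one $l>k_0$ with
$$Z_{k_0}F_{l,n+2}\succeq0. \tag{17}$$
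Then $(l,n)$ is $2$-good, and iterating (14) shows that $n$ is tame.

Let $D=\deg Z_{k_0}$. Write $Z_{k_0}=U-V$, where $V$ is a positive multiple of $1+x+\dots+x^D$, large enough that $U\succeq0$. The ratio $Z_{k_0}/V$ is bounded below by a positive constant on $[0,\infty)$. So there is a fixed $\gamma>0$ with $U\ge(1+\gamma)^2V$ there.

For a large integer $r$, put $m=n+2+2r$, $k=\lfloor d(m)/3\rfloor$ and $l=k+r$. Consider the pairs
$$(l_i,n_i)=(l-1-i,\ n+2+2i),\qquad0\le i<r .$$
If $(l_i,n_i)$ is $t_i$-good, then
$$F_{l_i+1,n_i}\preceq F_{l_i,n_i}F_{l_i,n_i+2}\preceq(1+1/t_i)F_{l_i+1,n_i}. \tag{18}$$

When $n_i\ge M$, (16) allows $t_i=2^{k-b(m)}$, which grows faster than any power of $r$. There are at most $M$ other indices $i$, and for these tameness allows $t_i\to\infty$ as $r\to\infty$. Hence $\prod(1+1/t_i)\le1+\gamma$ for large $r$. Chaining the inequalities (18) gives
$$F_{l,n+2}\preceq G\,F_{k,m}\preceq(1+\gamma)F_{l,n+2},\qquad G=\prod_iF_{l_i,n_i}\succeq0 .$$
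Consequently
$$Z_{k_0}F_{l,n+2}\succeq\Bigl(\frac U{1+\gamma}-V\Bigr)F_{k,m}\,G .$$
The polynomial $F_{k,m}$ is $m$-admissible, while $U$, $V$ and $\gamma$ are fixed. By Proposition 6(b), the right side is $\succeq0$ for large $r$. This proves (17).

By descending induction, every $n\ge0$ is tame. So each of the finitely many $n<M$ occurs in only finitely many exceptional pairs, and by Step 2 no $n\ge M$ occurs in any. The case $k\le3$ was settled in Section 3. ∎

## References

1. L. Baratchart, R. Küstner and V. Totik, Zero distributions via orthogonality, *Ann. Inst. Fourier* 55 (2005).
2. G. Boros and V. H. Moll, *Irresistible Integrals*, Cambridge University Press, 2004.
3. M. Chasse, L. Grabarek and M. Visontai, Stable regions of Turán expressions, arXiv:1405.1638.
4. W. Y. C. Chen, Log-concavity and $q$-log-convexity conjectures on the longest increasing subsequences of permutations, arXiv:0806.3392.
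5. H. Gao and X.-B. Liu, Hurwitz stability of generalized Turán expressions of polynomial sequences, arXiv:2610.04150.
6. P. R. W. McNamara and B. E. Sagan, Infinite log-concavity: developments and conjectures, arXiv:0808.1065.
7. M. Pétréolle, A. D. Sokal and B.-X. Zhu, Lattice paths and branched continued fractions, arXiv:1807.03271.
8. A. D. Sokal, lectures on coefficientwise Hankel-total positivity, 2014–2019, list of conjecturally Hankel-totally positive sequences (unpublished; cited from memory).
9. Y. Wang and B.-X. Zhu, Log-convex and Stieltjes moment sequences, *Adv. in Appl. Math.* 81 (2016), 115–127.
10. M. H. Y. Xie and P. B. Zhang, Infinite log-concavity of the Boros–Moll sequences, arXiv:2609.20653.
11. B.-X. Zhu, $q$-log-convexity from linear transformations and polynomials with only real zeros, *European J. Combin.* 73 (2018), 231–246; arXiv:1609.01544.
12. B.-X. Zhu, Positivity of iterated sequences of polynomials, *SIAM J. Discrete Math.* 32 (2018), 1993–2010; arXiv:1807.01062.
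13. B.-X. Zhu, Coefficientwise Hankel-total positivity from a universal cumulant lifting, arXiv:2611.01172.
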